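# Finite Differences of Recurrence Times and Their Cantor Attractors

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

This paper studies the higher order absolute differences of the recurrence times of a circle rotation. Fix an irrational $0<\alpha<1$ and a number $0<\lambda<1$, and form the sequence of gaps between the positive integers $m$ with $\{m\alpha\}<\lambda$. Shahverdian [1] encoded the rises and falls of the $s$-th differences of this sequence by a real number $\nu_s$, and called $(\nu_s)$ the conjugate orbit. His main conclusion, drawn from computations, has two halves. Every irrational $\alpha$ admits values of $\lambda$ for which the conjugate orbit approaches a Cantor set, and every $\lambda$ admits such values of $\alpha$.

We prove both halves in a stronger form and identify the attractor. For **every** irrational $\alpha$ and almost every $\lambda$, and for **every** $\lambda$ and almost every $\alpha$, it is exactly the set of numbers whose binary expansion avoids the word $11$. Its dimension is $\log_2\frac{1+\sqrt5}{2}$. The reason is that, up to a constant factor, every binary word begins some row of the table of differences. On the line $\lambda=\alpha$, where the gaps form a Sturmian sequence, the same conclusion holds outside a set of dimension zero. On the lines $\lambda=2\alpha,4\alpha,8\alpha,\dots$ we find thinner Cantor attractors, of dimensions $1/2,1/4,1/8,\dots$, again outside a set of dimension zero.

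The method reduces the differences to the addition of neighbouring binary symbols modulo 2, a linear cellular automaton. Miyamoto [3] and Lind [4] showed that this type of automaton randomizes independent random sequences. Hof and Knill [5] and Pivato [6] studied cellular automata on codings of rotations, and Ref. 6 constructs such codings which are not randomized. Shahverdian and Apkarian [2] treated the conjugate orbits of random sequences and of the sequence $\{n\alpha\}$ itself. These works do not determine the attractor for recurrence times, and we know of no earlier proof that the automaton has a dense orbit on a Sturmian or three-gap sequence.

Section 2 develops the method, including two criteria for a dense orbit. Section 3 applies it to recurrence times, and Section 4 discusses what remains open.

## 2. The Method

### 2.1 Finite differences and binary rows

For a bounded sequence $X=(x_i)_{i\ge1}$ of nonnegative integers put $(\Delta X)_i=|x_{i+1}-x_i|$. We call $\Delta^sX$ the $s$-th *row*. As in Ref. 1, the conjugate orbit is

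$$
\nu_s=\sum_{i\ge1}2^{-i}\delta_i^{(s)},\qquad
\delta_i^{(s)}=\begin{cases}1,&(\Delta^sX)_{i+1}<(\Delta^sX)_i,\\0,&\text{otherwise.}\end{cases}
$$

The *attractor* $\mathcal A$ is the set of cluster points of $(\nu_s)$. It differs from the closure of the orbit by at most countably many points.

Let $\Omega$ be the space of binary sequences $y=(y_i)_{i\ge1}$, with addition modulo 2 and shift $\sigma$. On $\Omega$ the operator $\Delta$ is the *return map* $\mathcal R=1+\sigma$, which satisfies

$$
\mathcal R^{2^k}=1+\sigma^{2^k}. \tag{1}
$$

Put $\pi(y)=\sum 2^{-i}y_i$ and $E(y)_i=y_i(1-y_{i+1})$. The sequences $E(y)$ avoid $11$, and $E$ fixes every sequence which avoids $11$. Hence

$$
\mathcal G=\pi E(\Omega)
$$

is the set described in the Introduction. It satisfies $\mathcal G=\frac12\mathcal G\cup(\frac12+\frac14\mathcal G)$ and is a Cantor set of dimension $\log_2\frac{1+\sqrt5}2$.

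A sequence is *uniformly recurrent* if each of its finite words reappears with bounded gaps. For such sequences the reduction to binary rows, imposed in Ref. 1 as condition $(D_2)$, is automatic. The argument is the classical one for Ducci sequences [7], also used in work on Gilbreath's conjecture [8].

**Proposition 1.** *If $X$ is uniformly recurrent, there are $d\ge1$ and $s_0$ such that $\Delta^sX$ takes only the values $0$ and $d$ for $s\ge s_0$. If moreover $x=X\bmod 2$ is not eventually periodic, then $\Delta^sX=d\,\mathcal R^sx$ for $s\ge s_0$.*

*Proof.* All rows are uniformly recurrent, and their maxima do not increase. Suppose that a row has maximum $M$ and takes a value outside $\{0,M\}$. Then for some $L$, every $L$ consecutive entries include such a value. We claim that the maximum has decreased $L-1$ rows later.

Consider a block in a later row which has entries in $\{0,M\}$ and contains $M$. The two entries above an $M$ are $0$ and $M$. Moving outwards from them, we see that the whole block above, which is one entry longer, has entries in $\{0,M\}$. Thus an entry $M$ occurring $L-1$ rows later would give $L$ consecutive entries from $\{0,M\}$ in the original row. This proves the claim. The maximum can decrease only finitely often, so the first assertion follows.

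Next, $\Delta^sX\equiv\mathcal R^sx\pmod 2$. If $\mathcal Ry$ is eventually periodic, so is $y$. Under the second hypothesis we therefore have $\mathcal R^sx\ne0$ for all $s$. Hence $d$ is odd, and the formula follows. ∎

Let $Z\subset\Omega$ be the set of cluster points of the binary rows $d^{-1}\Delta^sX$. Then

$$
\mathcal A=\pi E(Z)\subset\mathcal G. \tag{2}
$$

The formula for the return map in Ref. 1 describes the rows themselves, and for binary sequences Ref. 2 takes the rows as the conjugate orbit. To cover this convention too, we also determine the *row attractor* $\mathcal A^*=\pi(Z)$.

Since $\Omega$ has no isolated points, a dense orbit of $\mathcal R$ gives $Z=\Omega$, $\mathcal A=\mathcal G$ and $\mathcal A^*=[0,1]$.

### 2.2 Dense orbits of the return map

The first criterion follows a step in Furstenberg's theorem on non-lacunary semigroups [9]: one approaches zero and then expands a small point in a controlled way.

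**Proposition 2.** *Let $x\in\Omega$ be not eventually periodic. Suppose that each $\sigma^mx$, $m\ge0$, is a cluster point of $(\sigma^{2^k}x)_{k\ge1}$. Then the $\mathcal R$-orbit of $x$ is dense in $\Omega$.*

*Proof.* Let $V$ be the closure of the orbit. If $y=P(\sigma)x\in V$ for a polynomial $P$, then by (1)

$$
y+P(\sigma)\sigma^{2^k}x=\mathcal R^{2^k}y\in V.
$$

Passing to a limit gives $(1+\sigma^m)y\in V$. Thus $V$ contains every point $\prod_i(1+\sigma^{m_i})x$.

Fix a word $w$ of length $L$. The hypothesis with $m=0$ gives a point $y=(1+\sigma^a)x\ne0$ which begins with exactly $M\ge L^2+2L$ zeros. Regard the remaining symbols as the coefficients of a series $u(t)=1+\cdots\in\mathbb F_2[[t]]$. For $m\le M$, applying $1+\sigma^m$ replaces $M$ by $M-m$ and $u(t)$ by $(1+t^m)u(t)$. This changes the coefficient of $t^m$ and preserves the earlier ones.

For $m=1,\dots,L$ in turn, apply this operator whenever the coefficient of $t^m$ differs from $w_m$. We reach a point beginning with $0^{M'}1w$, where $M'\ge L$. Its image under $1+\sigma^{M'+1}$ lies in $V$ and begins with $w$. ∎

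### 2.3 Rotations by an angle of positive entropy

Write $\mathbb T=\mathbb R/\mathbb Z$. Let $p_\beta(K)$ be the number of different words of length $K$ in the binary expansion of $\beta$, and put

$$
h(\beta)=\lim_{K\to\infty}K^{-1}\log p_\beta(K).
$$

By a *step function* we mean a map $f:\mathbb T\to\{0,1\}$ which is locally constant outside a nonempty finite set $\Sigma$, and whose one-sided limits differ at each point of $\Sigma$.

The second criterion does not need the points $2^k\beta$ to be dense in $\mathbb T$.

**Proposition 3.** *Let $h(\beta)>0$. For every step function $f$ and every $\theta\in\mathbb T$, the sequence $x_j=f(\theta+j\beta)$ has a dense $\mathcal R$-orbit.*

By the variational principle [10], the closure of $\{2^k\beta\}$ carries an ergodic measure $\mu$ for the doubling map with entropy $h>0$. This measure has no atoms. Its support $Y$ is therefore infinite and consists of cluster points of $(2^k\beta)$. Put $e_\xi(t)=\exp(2\pi i\xi t)$ and $\hat\mu(\xi)=\int e_\xi\,d\mu$.

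We need two lemmas. The first is an auxiliary estimate in the spirit of the convolution theorem of Lindenstrauss, Meiri and Peres [11]. Its proof uses conditioning on the later digits, as in Host [12].

**Lemma 1.** *We have $\sup_{\xi\ne0}|\hat\mu(\xi)|<1$. For every $\eta>0$, the number of integers $|\xi|\le2^K$ with $|\hat\mu(\xi)|\ge\eta$ is at most $2^{o(K)}$.*

*Proof.* Let $\mathcal F_j$ be the $\sigma$-algebra generated by $t\mapsto2^jt$, and let $P_j(t)$ be the conditional probability of $t$ given $2^jt$. Then

$$
P_j(t)=\prod_{i<j}P_1(2^it),\qquad -\int\log P_1\,d\mu=h.
$$

The ergodic theorem gives $\int P_j\,d\mu\to0$.

For odd $\xi$ we have $|\mathbb E(e_\xi\mid\mathcal F_1)|=|2P_1-1|$, whose integral is less than 1 because $h>0$. Since $\hat\mu(2\xi)=\hat\mu(\xi)$, the first assertion follows.

Choose $\ell_0$ with $\int P_{\ell_0}\,d\mu<\eta^2/2$. Let $\ell>\ell_0$ and $\tau=\eta^24^{-\ell}/2$. Given a function $g$ with $|g|\le1$ and $\|g\|_2\ge\eta$, call an integer $0\le c<2^\ell$ *good for $g$* if

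$$
\|e_cg-\mathbb E(e_cg\mid\mathcal F_\ell)\|_2^2\le\tau.
$$

We claim that at most $2^{\ell_0}$ integers are good for $g$.

Let $t,t'$ have law $\mu$, satisfy $2^\ell t=2^\ell t'$, and be independent given this common value. A good $c$ satisfies $\mathbb E|e_c(t-t')g(t)-g(t')|^2\le2\tau$. Hence two good integers $c,c'$ satisfy

$$
\mathbb E\,|g(t)|^2\,|e_{c-c'}(t-t')-1|^2\le8\tau. \tag{3}
$$

Suppose that $c\not\equiv c'\pmod{2^{\ell-\ell_0}}$. Then $e_{c-c'}(t-t')=1$ forces $2^{\ell-\ell_0}t=2^{\ell-\ell_0}t'$, an event of probability $\int P_{\ell_0}\,d\mu<\eta^2/2$. Outside this event $|e_{c-c'}(t-t')-1|\ge4\cdot2^{-\ell}$. The left side of (3) is then at least $8\eta^24^{-\ell}=16\tau$, a contradiction. This proves the claim.

Now let $\xi=\sum_{i<n}c_i2^{i\ell}$, with digits $0\le c_i<2^\ell$, satisfy $|\hat\mu(\xi)|\ge\eta$. The functions $M_i=\mathbb E(e_\xi\mid\mathcal F_{i\ell})$ satisfy

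$$
\|M_i\|_2\ge\eta,\qquad\sum_i\|M_i-M_{i+1}\|_2^2\le1.
$$

With $\xi'=\sum_{j<i}c_j2^{j\ell}$, write $\mathbb E(e_{\xi'}\mid\mathcal F_{i\ell})(t)=g_i(2^{i\ell}t)$. The function $g_i$ depends only on $c_0,\dots,c_{i-1}$, and $\|g_i\|_2=\|M_i\|_2$. The digits after $c_i$ contribute an $\mathcal F_{(i+1)\ell}$-measurable factor of modulus one. Therefore

$$
\|M_i-M_{i+1}\|_2=\|e_{c_i}g_i-\mathbb E(e_{c_i}g_i\mid\mathcal F_\ell)\|_2.
$$

So $c_i$ is good for $g_i$ for all but at most $1/\tau$ indices $i$. The number of such $\xi$ is at most $(n+1)^{1/\tau}2^{\ell/\tau}2^{\ell_0n}$. Since $\ell$ can be arbitrarily large and $|\hat\mu(-\xi)|=|\hat\mu(\xi)|$, the lemma follows. ∎

The next lemma steers a sum of points of $Y$ across a given target while its partial sums avoid a large set. We write $t_S=\sum_{i\in S}t_i$.

**Lemma 2.** *Let $b\ge1$. For arbitrarily small $\delta>0$ there is an integer $r\ge2$ with the following property. For every $z\in\mathbb T$ and every set $B\subset\mathbb T$ of at most $2^{br}$ points, there are $t_1,t_1',t_2,\dots,t_r\in Y$ such that:*

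*(i) the sums $t_1+t_2+\dots+t_r$ and $t_1'+t_2+\dots+t_r$ lie within $\delta$ of $z$, strictly on opposite sides of it;*

*(ii) $\operatorname{dist}(t_S,B)>b\delta$ for every nonempty proper subset $S$ of $\{1,\dots,r\}$.*

*Proof.* Put $\gamma=h/(2\log2)$ and $\varepsilon=\gamma^2/(4b+4)$. Choose $\eta>0$ with $(2\eta)^{\varepsilon/3}\le1/4$, and write $\sup_{\xi\ne0}|\hat\mu(\xi)|=1-c$.

By the Shannon–McMillan–Breiman theorem and Egorov's theorem, we can restrict $\mu$ to a set of measure close to one and normalize it to obtain a probability measure $\omega$ on $Y$ with

$$
\sup_\xi|\hat\omega(\xi)-\hat\mu(\xi)|\le\min(\eta,c/2),\qquad
\omega(W)\le C|W|^\gamma\ \text{ for all arcs }W.
$$

For large $K$ let $r=\lceil\varepsilon K\rceil$, $\delta=2^{-\gamma K/2}$ and $H=2^{K+2}$. Lemma 1 gives, uniformly in $s\ge r/3$,

$$
\sum_{0<|\xi|\le H}|\hat\omega(\xi)|^s\le2H\,4^{-K}+2^{o(K)}(1-c/2)^{\varepsilon K/3}\longrightarrow0.
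$$

The indicator of an arc $W$ lies between Selberg's two trigonometric polynomials of degree at most $H$, whose integrals are $|W|\pm1/(H+1)$ (Ref. 13, Ch. 1). Their Fourier coefficients have modulus at most $|W|+1/(H+1)$. Consequently the convolution powers of $\omega$ satisfy

$$
2^{-K-1}\le\omega^{*s}(W)\le2^{-K+1}\qquad(|W|=2^{-K},\ s\ge r/3). \tag{4}
$$

Let $B'$ be the closed $(b+1)\delta$-neighbourhood of $B\cup(z-B)$. Every translate of $B'$ has $\omega$-measure at most $\zeta=2^{br+1}C(2(b+1)\delta)^\gamma$, and

$$
2^r\zeta=O(2^{-\gamma^2K/4}). \tag{5}
$$

Divide $\mathbb T$ into at most $2/\delta$ arcs of length at most $\delta$. Those of measure less than $\delta/4$ have total measure less than $1/2$. We can therefore choose $t_1\in Y\setminus B'$ in an arc of measure at least $\delta/4$. The points within $2^{1-K}$ of $t_1$ have measure $O(\delta^2)$. Hence the same arc contains $t_1'\in Y$ at distance greater than $2^{1-K}$ from $t_1$. Choose an arc $W$ of length $2^{-K}$ strictly between $z-t_1$ and $z-t_1'$. Then (i) holds whenever $t_2+\dots+t_r\in W$.

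Take $t_2,\dots,t_r$ independently with law $\omega$. By (4), their sum lies in $W$ with probability at least $2^{-K-1}$. Let $S\ne\{1\}$ be nonempty, with $|S|\le r/2$. The event $t_S\in B'$ has probability at most $\zeta$, and at least $r/3$ of the random points have indices outside $S$. Conditioning on those with indices in $S$ and using (4), we get

$$
\mathbb P(t_S\in B',\ t_2+\dots+t_r\in W)\le\zeta\,2^{-K+1}.
$$

By (5), some choice satisfies (i) and has $t_S\notin B'$ for all nonempty $S$ with $|S|\le r/2$. This gives (ii) for these sets. For a larger proper subset $S$, the point $t_S$ is within $\delta$ of $z-t_{S^c}$, and (ii) follows from $t_{S^c}\notin B'$. ∎

*Proof of Proposition 3.* Fix $L$ and put $\theta_j=\theta+j\beta$. For any finite list $(t_a)$ of points of $Y$, consider the word

$$
w_j=\sum_Sf(\theta_j+t_S)\pmod 2\qquad(1\le j\le L), \tag{6}
$$

where $S$ runs over all subsets of the list. Suppose that $\theta_j+t_S\notin\Sigma$ for all $j$ and all nonempty $S$. Choose distinct $k_a$ with $2^{k_a}\beta$ sufficiently close to $t_a$, and put $n=\sum2^{k_a}$. By (1), $\mathcal R^nx$ begins with $w$. It remains to obtain every word in this way.

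Since $\beta$ is irrational, there is $v\in\Sigma$ with $v+k\beta\notin\Sigma$ for all $k\ge1$. Since $Y$ is infinite, there is $t_0\in Y$ such that

$$
\theta_j+kt_0+\sum_{i\in I}(v-\theta_i)\notin\Sigma \tag{7}
$$

for all $j\le L$, all $1\le|k|\le L$ and all $I\subset\{1,\dots,L\}$. Put $z_i=v-\theta_i-t_0$ and $b=|\Sigma|+3L$. Take $\delta$ and $r$ from Lemma 2, with $\delta$ sufficiently small in terms of these choices.

We choose groups $G_1,\dots,G_L$ of $r$ points in turn. For $G_i$, apply Lemma 2 with target $z_i$. As $B$ take all points

$$
v'-\theta_j-t_S-\sum_{l\in I}z_l,
$$

where $v'\in\Sigma$, $j\le L$, $S$ is a subset of the list $t_0,G_1,\dots,G_{i-1}$, and $I\subset\{i+1,\dots,L\}$. There are at most $|\Sigma|L\,2^{L+r(L-1)}\le2^{br}$ of them.

Each group has a switch $\epsilon_i\in\{0,1\}$, which selects one of the two versions of its first point. Consider (6) for the list $t_0,G_1,\dots,G_L$ as a function of the switches. The empty subset contributes a constant. The nonempty subsets $S$ are of three kinds.

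1. *$S$ contains a nonempty proper part of some group.* Let $G_i$ be the last such group. By Lemma 2(ii), for all positions of the switches, $\theta_j+t_S$ is within $L\delta$ of a fixed point whose distance from $\Sigma$ exceeds $b\delta$. The term is constant.

2. *$S$ consists of whole groups $G_i$, $i\in I$, and of $k\in\{0,1\}$ copies of $t_0$, with $k\ne|I|$.* Then $\theta_j+t_S$ is within $L\delta$ of a point of the form (7). The term is again constant.

3. *$S$ consists of $t_0$ and one group $G_i$.* Then $\theta_j+t_S$ is within $\delta$ of $v+(j-i)\beta$, on a side determined by $\epsilon_i$. The term is constant for $j>i$, changes with $\epsilon_i$ for $j=i$, and depends only on $\epsilon_i$ for $j<i$.

In each case $\theta_j+t_S\notin\Sigma$. Thus

$$
w_j=c_j+\epsilon_j+\sum_{i>j}c_{ij}\epsilon_i\pmod2
$$

for some constants $c_j,c_{ij}$. This triangular system has a solution for every word $w$. ∎

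## 3. Fractional Parts and Recurrence Times

### 3.1 The attractors

Let $0<\alpha,\lambda<1$, with $\alpha$ irrational. Let $m_1<m_2<\cdots$ be the positive integers with $\{m_k\alpha\}<\lambda$, and put

$$
X=(m_{k+1}-m_k)_{k\ge1},\qquad u_k=\{m_k\alpha\}.
$$

**Theorem 1.** *For all such $\alpha$ and $\lambda$, the rows of $X$ eventually take only the values $0$ and $d$, for some $d\ge1$, and $\mathcal A\subset\mathcal G$.*

**Theorem 2.** *The equalities $\mathcal A=\mathcal G$ and $\mathcal A^*=[0,1]$ hold, and every binary word multiplied by $d$ begins infinitely many rows, in each of the following cases:*

*(a) for every irrational $\alpha$ and all $\lambda$ outside a meagre set of measure zero;*

*(b) for every $\lambda$ and all $\alpha$ outside a meagre set of measure zero.*

**Theorem 3.** *Let $\lambda=m\alpha<1$, where $m$ is a power of 2, and suppose that $h(1/\alpha)>0$.*

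*(a) If $m=1$, then $\mathcal A=\mathcal G$ and $\mathcal A^*=[0,1]$.*

*(b) If $m\ge2$, then $\mathcal A$ and $\mathcal A^*$ are Cantor sets of Hausdorff dimension $1/m$.*

*The numbers $\alpha$ with $h(1/\alpha)=0$ form a set of packing dimension zero, and hence of Hausdorff dimension zero. For irrational $\alpha$ in this set, both attractors have dimension at most $1/m$.*

We use the three-gap theorem in Slater's form [14]. Let $p$ and $q$ be the least positive integers with $u=\{p\alpha\}<\lambda$ and $v=1-\{q\alpha\}<\lambda$. Then $u+v\ge\lambda$, and the first return time to $[0,\lambda)$ equals

$$
p\ \text{ on }[0,\lambda-u),\qquad p+q\ \text{ on }[\lambda-u,v),\qquad q\ \text{ on }[v,\lambda). \tag{8}
$$

*Proof of Theorem 1.* The first return map is a translation on each of the half-open intervals (8). Hence any finite word of $X$ beginning at place $k$ also begins at every place $l$ for which $u_l$ lies in a suitable interval $[u_k,u_k+\varepsilon)$. The rotation visits this interval with bounded gaps. So $X$ is uniformly recurrent, and Proposition 1 and (2) apply. ∎

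### 3.2 Typical parameters

**Lemma 3.** *The sequence $X\bmod2$ is not eventually periodic, unless $\lambda=a+b\alpha$ with rational $a$ and $b\ne0$.*

*Proof.* The numbers $m_k$ cannot eventually lie in a single residue class modulo an integer greater than 1, because the multiples of $\alpha$ along any other class are dense in $\mathbb T$. Also $X$ is not eventually periodic. Otherwise the $m_k$ would contain an infinite arithmetic progression, along which the multiples of $\alpha$ would be dense.

If $p=q$, it follows that $p=1$. Then $X$ takes the values $1,2$ and is determined by its parity.

If $p\ne q$, then $p$ and $q$ are not both even. Exactly one of the three return times in (8) is therefore even. By uniform distribution, the frequency of even gaps is $1-u/\lambda$, $(u+v)/\lambda-1$ or $1-v/\lambda$. Each of $u$, $v$, $u+v$ has the form $a+b\alpha$ with integers $a$ and $b\ne0$. So this frequency is irrational outside the stated exceptions. ∎

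**Lemma 4.** *The points $u_N$, where $N=2^k+1$ and $k\ge1$, are dense in $[0,\lambda)$ outside a meagre null set of $\lambda$ for each irrational $\alpha$, and outside a meagre null set of $\alpha$ for each $\lambda$.*

*Proof.* Throughout, $N$ has the form $2^k+1$. Fix an open interval $U$ with rational endpoints, and consider parameters with $\overline U\subset(0,\lambda)$.

In each case we show that every small interval $J$ near a given irrational value of the free parameter contains an open set of measure at least $c|J|$ on which some $u_N$ lies in $U$. Here rational values of $\alpha$ are ignored, and $c>0$ does not depend on $J$. The union of these open sets is dense, and it has full measure by the Lebesgue density theorem. Intersecting over $U$ then proves the lemma.

*Fixed $\alpha$.* Let $J=(a,b)\subset(\sup U,1)$, with middle third $(a',b')$. Let $q$ be a large denominator of a convergent of $\alpha$. The points $\{j\alpha\}$, $0\le j<q$, are more than $1/(2q)$ apart. Choose $N$ with $aq/2<N\le aq$, and put

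$$
S_n(\lambda)=\#\{1\le j\le n:\{j\alpha\}<\lambda\}.
$$

Consider the integers $n\in[N/b',N/a']$ with $\{n\alpha\}\in U$. All are less than $q$. For large $q$, uniform distribution shows that there are at least $|U||J|N/4$ of them, and that each satisfies $S_n(a)<N<S_n(b)$.

For such $n$, the set where $S_n(\lambda)=N$ is a subinterval of $J$ of length greater than $1/(2q)$. On it $m_N=n$, so $u_N\in U$. Different $n$ give disjoint intervals. Their total length is at least $a|U||J|/16\ge|U|^2|J|/16$.

*Fixed $\lambda$.* Let $\alpha_0$ be irrational and let $U'$ be the middle third of $U$. There are an integer $H$ and a neighbourhood $V$ of $\alpha_0$ such that, for every $\alpha'\in V$, any $H$ consecutive multiples of $\alpha'$ include one in $U'$ modulo 1. Let $J\subset V$, and put

$$
\kappa=\tfrac12\min(\lambda,1-\lambda),\qquad\ell_0=(H+5)/\kappa,\qquad Q=N/(3\lambda\ell_0),
$$

where $N$ is large.

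Call $q\in(Q,2Q]$ *admissible* if $\kappa\le\{\lambda q\}\le1-\kappa$. No two consecutive integers are inadmissible. Since $\varphi(q)/q$ has mean value $6/\pi^2>1/2+1/10$, its sum over admissible $q$ is at least $Q/10$. The number of reduced fractions $a/q$ in the left half of $J$ is $\varphi(q)|J|/2+O(\sqrt q)$. Hence this half contains at least $|J|Q^2/30$ reduced fractions with admissible denominators.

Fix one of them. Write $\lambda q=b+\vartheta$, where $b$ is an integer and $\kappa\le\vartheta\le1-\kappa$. Put $\ell=N/b$, so that $\ell_0\le\ell\le4\ell_0$. Let $r_j\in\{0,\dots,q-1\}$ be the residue of $ja$ modulo $q$. Let $i_1<i_2<\cdots$ be the positive integers $j$ with $r_j<b$, and let $j_1<j_2<\cdots$ be those with $r_j=b$.

For $\alpha=a/q+\eta$ and $0<j\eta<1/q$, we have $\{j\alpha\}=r_j/q+j\eta$. Such a $j$ is a visit to $[0,\lambda)$ precisely when

$$
r_j<b,\qquad\text{or}\qquad r_j=b\ \text{ and }\ j\eta<\vartheta/q. \tag{9}
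$$

Take an integer $e\in[\ell-H-2,\ell-2]$. Every $q$ consecutive integers contain $b$ of the numbers $i_t$ and one of the numbers $j_t$. Thus $|i_{N-e}-\ell q|\le2q$ and $(e-1)q<j_e<eq$. By the choice of $\ell_0$,

$$
\vartheta\,i_{N-e}\le(1-\kappa)(\ell+2)q\le(\ell-H-3)q<j_e<i_{N-e}. \tag{10}
$$

Let $\eta$ lie in the interval

$$
W_e=\left(\frac{\vartheta}{qj_{e+1}},\ \frac{\vartheta}{qj_e}\right).
$$

By (10), the rule (9) applies to all $j\le i_{N-e}$. The visits up to that time are $i_1,\dots,i_{N-e}$ and $j_1,\dots,j_e$. Hence $m_N=i_{N-e}$.

As $e$ varies, $i_{N-e}$ runs through at least $H$ consecutive terms of $(i_t)$. These span at least $H$ consecutive integers, one of which satisfies $r_j/q\in U'$. For large $q$ this integer has $r_j<b$, so it is one of the terms $i_{N-e}$. For the corresponding $e$ and every irrational $\alpha\in a/q+W_e$, the point $u_N$ is within $1/q$ of $U'$ and so lies in $U$.

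Finally, $j_e>4q$ and $j_{e+1}<\ell q$. Therefore

$$
W_e\subset\left(0,\frac1{4Q^2}\right),\qquad|W_e|=\frac{\vartheta}{j_ej_{e+1}}\ge\frac{\kappa}{(8\ell_0Q)^2}.
$$

Our fractions are at least $1/(4Q^2)$ apart. The intervals obtained from them are thus disjoint, lie in $J$, and have total length at least $\kappa|J|/(1920\,\ell_0^2)$. ∎

*Proof of Theorem 2.* When either parameter is fixed, Lemma 3 excludes only countably many values of the other. Remove these and the exceptional set of Lemma 4, and put $x=X\bmod2$.

As in the proof of Theorem 1, a given prefix of $\sigma^mx$ is also a prefix of $\sigma^{2^k}x$ whenever $u_{2^k+1}$ lies in a suitable interval. By Lemma 4 this happens for infinitely many $k$. Proposition 2 shows that $x$ has a dense $\mathcal R$-orbit, and Proposition 1 transfers the conclusion to the rows of $X$. ∎

### 3.3 The lines $\lambda=m\alpha$

*Proof of Theorem 3.* Put $\beta=1/\alpha$. The visits to $[0,m\alpha)$ occur at the positive times $\lceil k\beta\rceil+i$, where $k\ge0$ and $0\le i<m$. All gaps equal 1, except that the gap at place $km-1$ is

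$$
\lceil k\beta\rceil-\lceil(k-1)\beta\rceil-m+1.
$$

Let $y_k=f(k\beta)$, where $f(t)=\lceil t\rceil-\lceil t-\beta\rceil-m\bmod2$ is a step function. For $z\in\Omega$, let $\iota z$ have the symbol $z_k$ at place $km-1$ and zeros elsewhere, discarding place 0 if it arises. Then

$$
X\equiv(1,1,1,\dots)+\iota y\pmod2.
$$

The frequency of ones in $y$ is irrational, so the second part of Proposition 1 applies. The map $\mathcal R$ annihilates constant sequences, and $\mathcal R^m\iota=\iota\mathcal R$ by (1). Therefore

$$
Z=\bigcup_{j=0}^{m-1}\mathcal R^j\iota(Z_y),
$$

where $Z_y$ is the cluster set of the $\mathcal R$-orbit of $y$. If $h(\beta)>0$, then $Z_y=\Omega$ by Proposition 3. This proves (a).

Let $m\ge2$, and let $C_m=\{\sum_kz_k2^{-mk}:z\in\Omega\}$, a Cantor set of dimension $1/m$. For $0\le i,j<m$, the symbol of $\mathcal R^j\iota z$ at place $km-1-i$ is $\binom jiz_k\bmod2$. Thus its $k$-th block is $z_k$ times a fixed nonzero word, with the first symbol of the first block discarded. It follows that $\pi\mathcal R^j\iota(\Omega)$ is a finite union of affine copies of $C_m$.

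For $j\le m-2$ the fixed word begins with 0 and ends with 1. The $k$-th block of $E\mathcal R^j\iota z$ is then also $z_k$ times a fixed nonzero word, so $\pi E\mathcal R^j\iota(\Omega)$ is an affine copy of $C_m$. For $j=m-1$ the blocks are constant and $E\mathcal R^{m-1}\iota z=\iota Ez$. This contribution is contained in the one for $j=0$.

When $Z_y=\Omega$, both attractors are therefore finite unions of affine copies of $C_m$, which proves (b). For arbitrary $Z_y$ they are subsets of these unions.

It remains to bound the exceptional set. Let $\varepsilon>0$. If $h(\beta)=0$, then for some $K$ all words of length $K$ in the expansion of $\beta$ belong to a list of at most $2^{\varepsilon K}$ words. The numbers in $[0,1]$ allowed by one such list have upper box dimension at most $\varepsilon$. There are countably many lists, so $\{\beta:h(\beta)=0\}$ has packing dimension zero. The map $\beta\mapsto1/\beta$ is locally bi-Lipschitz on $(1,\infty)$ and preserves this property. ∎

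## 4. Remarks and Discussion

Ref. 1 reports three kinds of attractor: finite sets, Cantor sets and intervals. By Theorem 1, the attractor $\mathcal A$ never contains an interval. For the row attractor $\mathcal A^*$, Theorem 2 shows that the whole interval is typical.

Finite attractors do occur. If $1/3<\alpha<2/5$ and $\lambda=2-4\alpha$, then $p=1$, $q=2$ and $\lambda=2v$ in (8). The return map exchanges the two halves of $[0,\lambda)$. The gap 2 thus alternates with gaps from $\{1,3\}$, the row $\Delta X$ is constant, and $\mathcal A=\{0\}$. This example and Theorem 3(b) show that exceptional parameters must be allowed in Theorem 2.

Theorem 2 proves the conjecture of Ref. 1 for the conjugate orbit as defined there. If the conjecture is read for $\mathcal A^*$ instead, Theorem 2 shows that Cantor attractors are exceptional and Theorem 3 shows that they exist. We have not determined whether, in that reading, every value of one parameter admits a suitable value of the other.

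Two further questions remain open here. Does every Sturmian sequence have a dense $\mathcal R$-orbit? Proposition 3 leaves only a set of slopes of dimension zero, but its hypothesis is not known for the golden ratio. Can the exceptional sets in Theorem 2 also be shown to have dimension zero? The proof of Proposition 3 uses addition on the circle, for which we have no substitute when the return map exchanges three intervals.
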